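# The computable local lemma with vanishing slack and without slack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumyantsev and Shen proved that an effective infinite instance of the Lovász local lemma has a computable solution if the local lemma condition holds with computable weights and a constant multiplicative slack. We replace this condition by Shearer's, remove the weights, and allow the slack $\varepsilon_i$ to vanish, provided $\sum\sqrt{\varepsilon_i}$ diverges along every ray of the dependency graph. Under the ordinary condition no slack is needed if the number of variables per event grows at most quadratically with distance. Both results are sharp. In particular, the classical infinite local lemma has an effective instance with no computable solution. We also determine the exact computable threshold in the symmetric case.

## 1. Introduction

Let $X_0,X_1,\dots$ be independent random variables with finite ranges and rational distributions. Let $A_i$ ($i\in V\subseteq\mathbb N$) be events, where $A_i$ is determined by a finite set $\mathrm{vbl}(A_i)$ of variables. As in [8], this is an *effective instance* if $V$ is decidable and one can compute:

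- the range and distribution of each variable;
- the set $\mathrm{vbl}(A_i)$ and the truth table of each event;
- for each variable, the finite list of events that involve it.

A *solution* is an assignment that avoids every $A_i$. Put $p_i=\Pr[A_i]$. Write $i\sim j$ if $i\ne j$ and $A_i,A_j$ share a variable. This defines the *dependency graph*, with neighbourhoods $N(i)$ and $N[i]=N(i)\cup\{i\}$. A *ray* is a sequence $i_0\sim i_1\sim\cdots$ of infinitely many distinct vertices.

### Previous results

**Theorem (Rumyantsev–Shen [8]).** An effective instance has a computable solution if there are a constant $\alpha<1$ and a computable sequence of rationals $z_i\in(0,1)$ with
$$p_i\le \alpha\, z_i\prod_{j\sim i}(1-z_j)\qquad(i\in V).\tag{$\mathrm L_\alpha$}$$

The proof uses the Moser–Tardos algorithm [6]. Mourad [7] later proved a lefthanded variant, for events with a special linear order, which also assumes a constant $\alpha<1$. To my knowledge these are the strongest computable local lemmas in the literature.

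A solution that need not be computable exists already under $(\mathrm L_1)$. More generally, it exists under *Shearer's condition* [10] on the vector $p$:
$$Z_p(S):=\sum_{I\subseteq S\text{ independent}}(-1)^{|I|}\prod_{i\in I}p_i>0\qquad\text{for every finite }S\subseteq V.$$
For finite instances, algorithms under Shearer's condition were given by Kolipaka and Szegedy [4] and by Harvey, Srivastava and Vondrák [2].

### New results

**Theorem A.** Let $\varepsilon_i\ge0$ be a computable sequence of rationals such that $\sum_n\sqrt{\varepsilon_{i_n}}=\infty$ for every ray $(i_n)$ of an effective instance. If the vector $((1+\varepsilon_i)p_i)_{i\in V}$ satisfies Shearer's condition, then the instance has a computable solution.

Taking $1+\varepsilon_i=1/\alpha$ recovers the Rumyantsev–Shen theorem, without the assumption that the weights are computable (see Lemma 1(c)). The case of constant $\varepsilon_i$ is to be expected from [2, 4, 8]. The main point is that the slack may vanish, and at exactly what rate.

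Next we remove the slack. Let $k_i\ge1$ be the largest size of an independent subset of $N[i]$. Then $k_i\le\max(1,|\mathrm{vbl}(A_i)|)$ and $k_i\le|N[i]|$.

**Theorem B.** Suppose that an effective instance satisfies $(\mathrm L_1)$ with real weights $z_i\in(0,1)$, not assumed computable. It has a computable solution in each of the following cases.

1. For every ray, $\sum_n(\max_{j\le n}k_{i_j})^{-1/2}=\infty$.
2. For every $i$, $\sum_{j\sim i}z_j/(1-z_j)\le1$.
3. The weights are computable, and $\sum_n\sqrt{z_{i_n}}=\infty$ for every ray.

Case 1 includes all instances of bounded degree, and all instances with a bounded number of variables per event.

Theorems A and B(1) are sharp. Call an effective instance *layered* if each event has a computable level in $\mathbb N$, and the levels of neighbours differ by at most 1.

**Theorem C.** Let $\varepsilon_0\ge\varepsilon_1\ge\dots>0$ be a computable sequence of rationals. Consider two properties of a layered instance, where $\gamma>0$ is some rational constant.

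- *Slack:* there are weights $z_i\in(0,1)$ such that $(1+\gamma\varepsilon_n)p_i\le z_i\prod_{j\sim i}(1-z_j)$ whenever $A_i$ has level $n$.
- *Size:* $(\mathrm L_1)$ holds for some weights, and events of level $n$ have at most $1/(\gamma\varepsilon_n)$ variables.

If $\sum\sqrt{\varepsilon_n}=\infty$, either property implies that there is a computable solution. If $\sum\sqrt{\varepsilon_n}<\infty$, some layered instance has both properties and no computable solution. In fact all its solutions have PA degree.

So slack of order $n^{-2}$ suffices and slack of order $n^{-2-\delta}$ does not. With no slack, $O(n^2)$ variables per event suffice and $O(n^{2+\delta})$ do not.

**Theorem D.** Let $d\ge2$, let $\pi_d=(d-1)^{d-1}/d^d$, and let $\pi\in(0,1)$ be rational. The following are equivalent.

- Every effective instance of maximum degree at most $d$ with all $p_i\le\pi$ has a computable solution.
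- Either $d\ge3$ and $\pi\le\pi_d$, or $d=2$ and $\pi<\pi_2=1/4$.

For comparison, $(\mathrm L_\alpha)$ with constant weights requires $\pi<d^d/(d+1)^{d+1}$.

Finally, Theorem E in Section 8 removes the slack from Mourad's lefthanded lemma for computable weights.

One case is not settled here. The weights in the counterexample of Theorem C are not computable, and I do not know whether $(\mathrm L_1)$ with computable weights always gives a computable solution.

**Sources of the method.** The tree recursion of Section 2 is standard [9, 10, 11]. Two ideas come from [2], which treats finite graphs with uniform slack $\varepsilon$: fixing variables with $Z_p$ as an estimator, and correlation decay at rate $\sqrt\varepsilon$. The new ingredients are a decay inequality for slack that varies from node to node (Lemma 3), the extraction of such slack from $(\mathrm L_1)$ itself (Section 5), and the matching construction (Section 6).

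## 2. Ratios and their tree

We may delete all values of probability zero. Events with $p_i=0$ then become empty, and we delete them too. All our sufficient conditions survive this, so we assume that instances have $p_i>0$. In Lemma 1, however, $p$ is any nonnegative vector.

For finite $T\ni v$ with $Z_p(T\setminus\{v\})>0$, put
$$r_p(v,T)=1-\frac{Z_p(T)}{Z_p(T\setminus\{v\})}.$$
For $u\in N(v)\cap T$, let $T_{v,u}$ be $T$ with $v$ and all neighbours $w<u$ of $v$ removed. We have $Z_p(T)=Z_p(T\setminus\{v\})-p_vZ_p(T\setminus N[v])$. If $Z_p$ is positive on the proper subsets of $T$, telescoping therefore gives
$$r_p(v,T)\prod_{u\in N(v)\cap T}\bigl(1-r_p(u,T_{v,u})\bigr)=p_v.\tag{1}$$

**Lemma 1.** For finite sets $T$ the following hold.

(a) If $p$ satisfies Shearer's condition, then $r_p(v,T)\in[0,1)$, and it is nondecreasing in $T$.

(b) If $q$ satisfies Shearer's condition and $0\le p\le q$, then so does $p$, and $r_p\le r_q$.

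(c) If $p$ satisfies $(\mathrm L_1)$, then it satisfies Shearer's condition, and $r_p(v,T)\le z_v$.

*Proof.* Use (1) and induction on the size of the set. For (a), enlarging $T$ enlarges each $T_{v,u}$ and may add factors from $(0,1]$ to the product. For (b) and (c), the induction hypothesis and (1) give $r_p(v,T)\le r_q(v,T)<1$ and $r_p(v,T)\le z_v<1$ respectively. In both cases $Z_p(T)>0$ follows. ∎

Now suppose that the instance satisfies Shearer's condition, and put $V_n=V\cap[0,n)$. For $T\ni v$ cofinite in $V$, define
$$r(v,T)=\lim_n r_p(v,T\cap V_n)\in[0,1].$$
Identity (1) passes to the limit.

Define a rooted tree $\mathcal T(v,T)$ as follows. Its root $o$ has label $(v,T)$. A node $x$ with label $(u,S)$ has one child with label $(w,S_{u,w})$ for each $w\in N(u)\cap S$. We call $u$ the *vertex* of $x$, and write $p_x=p_u$, $z_x=z_u$ and $r_x=r(u,S)$.

The tree is finitely branching and is computable from $v$ and the finite set $V\setminus T$. The vertices along an infinite branch form a ray. Below, $\prod_c$ always runs over the children of $x$, so
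$$r_x\prod_c(1-r_c)=p_x.\tag{2}$$

## 3. From computable ratios to a solution

**Lemma 2.** Suppose that an effective instance satisfies Shearer's condition. Suppose also that, for cofinite $T$, the reals $r(v,T)$ are less than 1 and are computable uniformly in $(v,V\setminus T)$. Then there is a computable solution.

*Proof.* For a finite set $U=\{w_1,\dots,w_k\}\subseteq V$, the limit
$$\rho(U)=\lim_n\frac{Z_p(V_n\setminus U)}{Z_p(V_n)}=\prod_{j=1}^k\bigl(1-r(w_j,V\setminus\{w_1,\dots,w_{j-1}\})\bigr)^{-1}$$
is finite and uniformly computable.

Let $\sigma$ assign values to $X_0,\dots,X_{l-1}$. Put $p^\sigma_i=\Pr[A_i\mid\sigma]$, and let $F$ be the finite set of events that involve these variables. Grouping independent sets by their intersection with $F$ gives
$$\Phi(\sigma):=\lim_n\frac{Z_{p^\sigma}(V_n)}{Z_p(V_n)}=\sum_{I\subseteq F\text{ independent}}(-1)^{|I|}\,\rho\Bigl(F\cup\bigcup_{i\in I}N(i)\Bigr)\prod_{i\in I}p_i^\sigma .$$
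So $\Phi(\sigma)$ is uniformly computable. Call $\sigma$ *good* if $\Phi(\sigma)>0$ and $p^\sigma$ satisfies Shearer's condition. The empty assignment is good.

Let $\sigma$ be good, and let $K$ be the clique of events that involve $X_l$. Outside $K$ we have $p^{\sigma a}_i=p^\sigma_i$, and an independent set meets $K$ at most once. Hence
$$\Phi(\sigma)=\sum_a\Pr[X_l=a]\,\Phi(\sigma a).$$
By approximating these reals in parallel we find a value $a$ with $\Phi(\sigma a)>0$.

We claim that $\sigma a$ is good. For finite $S$ we have $Z_{p^{\sigma a}}(S)=Z_{p^\sigma}(S\setminus K)\,H(S)$, where
$$H(S)=1-\sum_{i\in K\cap S}p_i^{\sigma a}\,\frac{Z_{p^\sigma}(S\setminus N[i])}{Z_{p^\sigma}(S\setminus K)}.$$
Remove the vertices $w\in(N(i)\cap S)\setminus K$ from $S\setminus K$ in increasing order. This writes the last quotient as a product of factors $(1-r_{p^\sigma}(w,\cdot))^{-1}\ge1$. By Lemma 1(a) the quotient is nondecreasing in $S$, so $H$ is nonincreasing. Since $\Phi(\sigma a)>0$, we have $H(V_n)>0$ for all large $n$. Hence $H(S)>0$ for every finite $S$, which proves the claim.

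We thus compute an assignment all of whose prefixes are good. A good $\sigma$ has $1-p_i^\sigma=Z_{p^\sigma}(\{i\})>0$ for all $i$, so the assignment avoids every event. ∎

## 4. The decay inequality and Theorem A

A *majorant* of $\mathcal T(v,T)$ is a family of reals $m_x,s_x$ with
$$r_x\le m_x\le1,\qquad s_x\ge0,\qquad e^{s_x}p_x\le m_x\prod_c(1-m_c).\tag{3}$$
Since $p_x>0$, every node other than the root has $m_c<1$. Let $\Lambda_x$ be the sum of $\sqrt{s_y}$ over the proper ancestors $y$ of $x$.

**Lemma 3.** Fix a majorant and a depth $n$. Put $b_x=0$ at depth $n$, and $b_x=p_x/\prod_c(1-b_c)$ at smaller depths. Let $L$ be the minimum of $\Lambda_x$ over the nodes of depth $n$, with $L=\infty$ if there are none. Then
$$0\le r_o-b_o\le\frac1{1+L^2/4}.$$

*Proof.* By (2) and upward induction, $0\le b_x\le r_x\le m_x$.

For $x$ of depth at most $n$, let $2t_x$ be the minimum of $\sum\sqrt{s_y}$ over downward paths from $x$ to depth $n$, omitting the last node. Put $t_x=\infty$ if there is no such path, and let $\theta_x=1/(1+t_x^2)$. We prove by upward induction that
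$$r_x\le(1-\theta_x)b_x+\theta_xm_x.\tag{4}$$
At the root this gives the lemma.

At depth $n$ we have $\theta_x=1$, and (4) holds. If $t_x=\infty$, then $r_x=b_x$, and (4) holds again. Otherwise put
$$t=\min_c t_c,\qquad\theta=\frac1{1+t^2},\qquad t'=t_x=t+\tfrac12\sqrt{s_x},\qquad\theta'=\theta_x.$$
Every child has $\theta_c\le\theta$. By induction and the weighted AM–GM inequality,
$$1-r_c\ge(1-\theta)(1-b_c)+\theta(1-m_c)\ge(1-b_c)^{1-\theta}(1-m_c)^\theta .$$
Together with (2) and (3), this gives
$$r_x\le e^{-\theta s_x}\,b_x^{1-\theta}m_x^\theta.\tag{5}$$

If $t=0$, then $r_x\le e^{-s_x}m_x\le m_x/(1+s_x/4)=\theta'm_x$, which implies (4).

If $t>0$, then $0<\theta'\le\theta<1$. Weighted AM–GM gives
$$(1-\theta')b_x+\theta'm_x\ge e^{-D}\,b_x^{1-\theta}m_x^\theta,\qquad D=\theta\ln\frac\theta{\theta'}+(1-\theta)\ln\frac{1-\theta}{1-\theta'}.$$
Using $\ln y\le y-1$, we get
$$D\le\frac{(\theta-\theta')^2}{\theta'(1-\theta')}=\theta^2(t'-t)^2\Bigl(\frac{t'+t}{t'}\Bigr)^2\le\theta^2s_x\le\theta s_x.$$
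So (5) implies (4). ∎

Suppose that each tree $\mathcal T(v,T)$ is given a majorant. Call these majorants *divergent* if there are reals $\lambda_x\in[0,\Lambda_x]$ that are computable uniformly in $(v,V\setminus T,x)$, nondecreasing along branches, and unbounded on every infinite branch. The numbers $m_x$ and $s_x$ need not be computable.

**Corollary 4.** Suppose that an effective instance satisfies Shearer's condition, that all $r(v,T)<1$, and that its trees have divergent majorants. Then it has a computable solution.

*Proof.* Given an integer $B>0$, the nodes with $\lambda_x\le B$ form a finitely branching tree with no infinite branch. By König's lemma it is finite. We can therefore search for a depth $n$ at which all nodes have $\lambda_x>B$. By Lemma 3, the rational number $b_o$ approximates $r(v,T)$ within $1/(1+B^2/4)$. Now apply Lemma 2. ∎

**Proof of Theorem A.** Put $q_i=(1+\varepsilon_i)p_i$. By Lemma 1(b), $p$ satisfies Shearer's condition. At a node $x$ with label $(u,S)$, set
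$$m_x=\lim_n r_q(u,S\cap V_n),\qquad s_x=\ln(1+\varepsilon_u).$$
Lemma 1(b) and identity (1) for $q$ give (3). The hypothesis on rays shows that these majorants are divergent, with $\lambda_x=\Lambda_x$.

It remains to check that $r_o<1$. If the tree is finite, then $r_o=r_p(v,T\cap V_n)<1$ for large $n$. Otherwise the tree has an infinite branch, and so some node has $s_x>0$. At that node (2) and (3) give $r_x<m_x$. By the same relations, strict inequality passes from a child to its parent. Hence $r_o<m_o\le1$, and Corollary 4 applies. ∎

## 5. Proof of Theorem B

By Lemma 1(c), Shearer's condition holds and $r_x\le z_x<1$. By Corollary 4 it suffices to find divergent majorants.

For a node $x$ with label $(u,S)$, let $\beta_x=\sum_{w\in N(u)\setminus S}z_w$ be the weight of the neighbours already removed. Then $(\mathrm L_1)$ and the definition of the tree give
$$p_x\le e^{-\beta_x}z_x\prod_c(1-z_c),\qquad\text{and}\qquad\beta_c\ge z_x\ \text{ for each child }c.\tag{6}$$

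**Case 1.** Let $K_x$ be the maximum of $k_u$ over the vertices $u$ of $x$ and its ancestors. Put $\eta_x=1/(16K_x)$, so that $\eta_c\le\eta_x\le1/16$ for each child $c$. Call $x$ *light* if $z_x<\eta_x$ and $\beta_x<\eta_x$. Set
$$m_x=\begin{cases}e^{\eta_x}z_x&\text{if $x$ is light,}\\ z_x&\text{otherwise,}\end{cases}\qquad\qquad Q_x=\prod_c\frac{1-z_c}{1-m_c}.$$
Then $r_x\le m_x<1$.

We claim that the light children of any node $x$ have total weight at most $1/8$. Let $J$ be the set of their vertices. Repeatedly pick the largest remaining $w\in J$, and delete it and its neighbours from $J$. Let $c$ be the child with vertex $w$. The deleted neighbours belong to smaller siblings of $c$, so they are counted in $\beta_c$. Thus each round deletes weight at most $z_c+\beta_c<2\eta_x$. The picked vertices are independent neighbours of the vertex of $x$, so there are at most $K_x$ rounds. The total weight is at most $2\eta_xK_x=1/8$, as claimed.

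For a light child $c$,
$$\frac{1-z_c}{1-m_c}=1+\frac{(e^{\eta_c}-1)z_c}{1-m_c}\le1+2\eta_xz_c.$$
The other children contribute the factor 1. So $Q_x\le e^{\eta_x/4}$. Rewrite (6) as
$$p_x\le\Bigl(e^{-\beta_x}\frac{z_x}{m_x}Q_x\Bigr)\,m_x\prod_c(1-m_c).$$
There are two possibilities.

- The node $x$ is light, or $\beta_x\ge\eta_x$. The factor in parentheses is then at most $e^{-3\eta_x/4}$, so (3) holds with $s_x=\eta_x/4$.
- We have $z_x\ge\eta_x>\beta_x$. By (6), every child has $\beta_c\ge\eta_c$. So no child is light, $Q_x=1$, and (3) holds with $s_x=0$. Moreover, every child falls under the first possibility.

Along a branch $x_0=o,x_1,\dots$ we therefore have
$$\sqrt{s_{x_{j-1}}}+\sqrt{s_{x_j}}\ge\tfrac18K_{x_j}^{-1/2}\qquad(j\ge1).$$
Hence $\lambda_{x_n}=\frac1{16}\sum_{j=1}^{n-1}K_{x_j}^{-1/2}$ is at most $\Lambda_{x_n}$. It is computable from the graph alone, and by hypothesis it is unbounded on every infinite branch.

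**Case 2.** If the tree has only one node, take $m_o=z_o$ and $s_o=0$. Otherwise every vertex in the tree has a neighbour, so the hypothesis gives $z_x\le1/2$. Put $\eta_n=1/(2n+2)$, and set $m_x=(1+\eta_n)z_x$ at depth $n$. Then
$$\prod_c\frac{1-m_c}{1-z_c}=\prod_c\Bigl(1-\eta_{n+1}\frac{z_c}{1-z_c}\Bigr)\ge1-\eta_{n+1}.$$
By (6), condition (3) holds with
$$e^{s_x}=(1+\eta_n)(1-\eta_{n+1})=1+\frac1{(2n+2)(2n+4)}.\tag{7}$$
Here $\sqrt{s_x}\sim1/(2n)$, so we may take $\lambda_x=\Lambda_x$.

**Case 3.** Put $m_x=z_x$, $s_o=0$, and $s_c=z_x$ for each child $c$ of $x$. By (6) this is a majorant, and we may take $\lambda_x=\Lambda_x$. ∎

## 6. Proof of Theorem C

Suppose first that $\sum\sqrt{\varepsilon_n}=\infty$. If a ray starts at level $l$, its vertices $i_0,\dots,i_n$ have level at most $l+n$. Since $(\varepsilon_n)$ is nonincreasing, *Slack* and Lemma 1(c) give the hypothesis of Theorem A. Likewise, *Size* gives the hypothesis of Theorem B(1).

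From now on assume that $\sum\sqrt{\varepsilon_n}<\infty$.

**Parameters.** Let $w_n$ be the least integer power of 2 with $w_n^2\ge\varepsilon_n$. For $n\ge1$ put
$$u_n=2^{-h}\max_{1\le j\le n}2^{j-n}w_j,$$
where $h$ is a large fixed integer. The $u_n$ form a computable sequence of powers of 2, and $\sum u_n\le2^{1-h}\sum w_n$. So for large $h$,
$$u_{n+1}\in\{u_n,u_n/2\},\qquad\sum_{n\ge1}u_n\le\frac1{12},\qquad u_n^2\ge4^{-h}\varepsilon_n.$$
Define the integers
$$M=2^{12}/u_1^2,\qquad d_0=3/u_1^3,\qquad d_n=u_n/u_{n+1}^3\le8/u_n^2\quad(n\ge1).$$

**The instance.** Let $(\varphi_e)$ be the standard list of partial computable functions. For each $e$, take a variable $Y_e$ uniform on $\{0,\dots,M-1\}$.

For each $e$ and each $a<M$, take a rooted tree, called the *arm* $(e,a)$, in which nodes of depth $n$ have $d_n$ children. There is one exception. If $\varphi_e(e)$ halts in exactly $t\ge1$ steps with output $a$, then the nodes of depth $t$ in the arm $(e,a)$ have no children. We call such an arm *cut*. For each $e$ at most one arm is cut.

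Each node of depth $n\ge1$ carries a bit, which equals 1 with probability $u_n^2$. There is one event per node, and its level is the depth of the node.

- At the root of the arm $(e,a)$, the event is that $Y_e=a$ and all the children's bits are 0.
- At any other node, the event is that its own bit is 1 and all the children's bits are 0.

Whether a given node has children is decidable, so the instance is effective. The dependency graph consists of the arms, together with a clique on the $M$ roots for each $e$. So the instance is layered.

**No solution is computable.** Consider a solution and a cut arm $(e,a)$. The bits at the leaves must be 0. By upward induction all bits of the arm are 0, and so $Y_e\ne a$. Thus $Y_e\ne\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. The function $e\mapsto Y_e$ is therefore diagonally noncomputable and bounded by a constant. Such functions are not computable, and they have PA degree [3].

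**The weights.** Put $g=2$ on cut arms and $g=-1$ on the other arms, and let
$$g_n=g-12\sum_{1\le j<n}u_j.$$
Then $|g_n|\le2$ always, and $g_n\ge1$ on cut arms. Give a node of depth $n\ge1$ the weight
$$\zeta_n=u_n^2(1+g_nu_n).$$
Give the root of a cut arm the weight $2^{12}/M=u_1^2$, and every other root the weight $1/(3M)$.

We bound $R_i=p_i^{-1}z_i\prod_{j\sim i}(1-z_j)$ from below, using $u_n\le1/12$ and $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$. First,
$$\ln\frac{1-\zeta_n}{1-u_n^2}=\ln\Bigl(1-\frac{g_nu_n^3}{1-u_n^2}\Bigr)\ge-g_nu_n^3-3u_n^5-9u_n^6\ge-g_nu_n^3-u_n^4.\tag{8}$$

Let $i$ have depth $n\ge1$. Then $\ln R_i$ is a sum of three terms.

- The node itself contributes $\ln(1+g_nu_n)\ge g_nu_n-4u_n^2$.
- Its parent has weight at most $5u_n^2$, and contributes at least $\ln(1-5u_n^2)\ge-6u_n^2$.
- Its children contribute $d_n\ln\frac{1-\zeta_{n+1}}{1-u_{n+1}^2}\ge-g_{n+1}u_n-u_n^2$, by (8). At a leaf this term is 0, and the bound still holds because $g_{n+1}>0$ on cut arms.

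Since $g_n-g_{n+1}=12u_n$, we get $\ln R_i\ge u_n^2$. Hence $R_i\ge1+4^{-h}\varepsilon_n$.

Now let $i$ be a root. The other roots in its clique have total weight at most $1/3+u_1^2\le1/2$, so they contribute a factor of at least $1/2$. By (8), the children contribute a factor of at least $e^{-3(g+u_1)}$. Therefore
$$R_i\ge2^{12}\cdot\tfrac12\,e^{-25/4}>2\quad\text{on a cut arm},\qquad R_i\ge\tfrac13\cdot\tfrac12\,e^{11/4}>2\quad\text{otherwise}.$$

Finally, an event of level $n$ has at most $d_n+1$ variables, and $d_n+1\le9\cdot4^h/\varepsilon_n$ for $n\ge1$. So *Slack* and *Size* both hold for small enough $\gamma$. ∎

## 7. Proof of Theorem D

**Sufficiency for $d\ge3$.** Suppose that all $p_i\le\pi_d=\frac1d(1-\frac1d)^{d-1}$. Induction with (1) shows that $r_p(v,T)\le1/d$ if $v$ has at most $d-1$ neighbours in $T$, and that $r_p(v,T)\le1/(d-1)\le1/2$ always. So Shearer's condition holds and all $r(v,T)<1$.

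A node of depth $n\ge1$ has at most $d-1$ children. Give it $m_x=(1+\eta_n)/d$, where $\eta_n=1/(2n+2)$. Then
$$\prod_c(1-m_c)\ge\Bigl(1-\frac1d\Bigr)^{d-1}\Bigl(1-\frac{\eta_{n+1}}{d-1}\Bigr)^{d-1}\ge\Bigl(1-\frac1d\Bigr)^{d-1}(1-\eta_{n+1}).$$
So (3) holds with $s_x$ as in (7).

At the root take $m_o=1$ and $s_o=0$. The root may have one extra child, with $m_c\le5/12$. Its product is therefore at least $(1-\frac1d)^{d-1}\cdot\frac34\cdot\frac7{12}\ge\pi_d$. Corollary 4 applies.

**Sufficiency for $d=2$.** Let $q_i=1/4$ for all $i$. For finite $T$, induction with (1) gives $r_q(v,T)<1/2$ if $v$ has at most one neighbour in $T$, and $r_q(v,T)<1$ always. So $q$ satisfies Shearer's condition. For $\pi<1/4$, Lemma 1(b) and Theorem A with constant slack give a computable solution.

**Failure for $\pi>\pi_d$.** This is Shearer's tree obstruction [10]. Put $t_0=\pi$ and $t_{j+1}=\min\{1,\pi/(1-t_j)^{d-1}\}$. Since $t(1-t)^{d-1}\le\pi_d$ on $[0,1]$, we have $t_{j+1}\ge\min\{1,t_j\pi/\pi_d\}$. So the sequence reaches $t_h=1$ for some $h$, where we stop.

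Take the complete $(d-1)$-ary tree of height $h$. Give each node of height $j$ a bit that equals 1 with probability $t_j$; the bit at the root has range $\{1\}$. At each node, forbid that its bit is 1 while all its children's bits are 0. These events have probability at most $\pi$ and degree at most $d$. They force every bit to be 0, so there is no solution.

**Failure for $d=2$ and $\pi=1/4$.** We use a diagonalization in the style of Bean [1]. The variables are uniformly random orientations of the edges of a union of paths. The event at a vertex is that both its edges point towards it.

For each $e$, start two separate paths, each consisting of one designated edge with two free ends. At every stage, extend each free end by a new vertex and a new edge. Suppose that at some stage $\varphi_e$ has assigned orientations to both designated edges. At the first such stage, take the two free ends towards which these edges point, and join them at one new vertex instead of extending them.

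Every edge receives both its endpoints by the stage after it is created, so the instance is effective. If $\varphi_e$ is a total assignment, its two designated edges point towards each other along a path. Some vertex between them is then a sink, so $\varphi_e$ is not a solution. ∎

## 8. The lefthanded lemma without slack

We use the setting of Mourad [7], with the events $A_0,A_1,\dots$ listed in their priority order. Variables and events are computably presented as before, but a variable may occur in infinitely many events.

Each event has a computable set $R_i\subseteq\mathrm{vbl}(A_i)$. Each variable lies in finitely many $R_i$, and the list of these is computable. In this section, $i\sim j$ means that $i\ne j$ and $R_i\cap R_j\ne\emptyset$. The order is assumed to satisfy:

- **(O1)** If $j<h<i$ and $j\sim i$, then $h\sim i$.
- **(O2)** If $j<i$ and $j\not\sim i$, then $R_i\cap\mathrm{vbl}(A_j)=\emptyset$.

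Let $p_i^*$ be the maximum conditional probability of $A_i$ given values of the variables outside $R_i$. Mourad obtains a computable solution when $p^*$ satisfies $(\mathrm L_\alpha)$ for some $\alpha<1$.

**Theorem E.** In this setting, if $p^*$ satisfies $(\mathrm L_1)$ with computable rational weights, then there is a computable solution.

*Proof.* We use a potential argument in the spirit of Miller [5]. Give every variable that lies in no $R_i$ its first value of positive probability, and treat it as a constant. This does not increase any $p_i^*$.

For a finite set $D$ of indices and a finite partial assignment $\sigma$, put
$$\Psi(D,\sigma)=\sum_{i\in D}\Pr[A_i\mid\sigma]\prod_{j\in N(i)\setminus D}(1-z_j)^{-1}.$$
Let $\ell(i)=\min N[i]$. The set $D_n=\{i:\ell(i)<n\}=\bigcup_{j<n}N[j]$ is finite and computable.

We compute assignments $\sigma_0\subseteq\sigma_1\subseteq\cdots$, where $\sigma_n$ is defined on $\bigcup_{j<n}\mathrm{vbl}(A_j)$ and $\Psi(D_n,\sigma_n)<1$. For $i<n$ we have $i\in D_n$ and $\Pr[A_i\mid\sigma_n]\in\{0,1\}$, so this probability is 0. Hence $\bigcup_n\sigma_n$ will be a solution.

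The case $n=0$ is trivial. Given $\sigma_n$, start with $D=D_n$ and add the indices $v$ with $\ell(v)=n$ one at a time. By (O2), $\sigma_n$ assigns no variable of $R_v$. So $\Pr[A_v\mid\sigma_n]\le p_v^*$, and the new term of $\Psi$ is at most $z_v$.

Every $i\in D$ with a nonzero term satisfies $\ell(i)\le n\le i$. Also $\ell(v)=n\le v$. By (O1), $i\sim v$, so adding $v$ multiplies the term of $i$ by $1-z_v$. Therefore
$$\Psi(D\cup\{v\},\sigma_n)\le(1-z_v)\Psi(D,\sigma_n)+z_v<1.$$

Thus $\Psi(D_{n+1},\sigma_n)<1$. This number is the expectation of $\Psi(D_{n+1},\sigma)$ over random extensions $\sigma$ of $\sigma_n$ to $\mathrm{vbl}(A_n)$. A finite search finds an extension $\sigma_{n+1}$ with $\Psi(D_{n+1},\sigma_{n+1})<1$. ∎
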